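# Stable self-similar fingering from non-unimodal perturbations in a radial Hele-Shaw cell with time-varying gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Air injected into a liquid-filled Hele-Shaw cell whose gap widens as $t^{1/7}$ can form fingers that grow without changing shape. Simulations by Vaquero-Stainer *et al.* [1] suggested that such fingers arise only from unimodal perturbations of a circular bubble. We analyse the full nonlinear depth-averaged equations in an unbounded cell and prove that, near onset, no such restriction holds. The circular shape loses stability to modes three and four simultaneously, when the control parameter $J$ equals 42. Just above this value, all small perturbations outside an exceptional set of codimension two converge to a stable self-similar pattern with four fingers. We then show that any number $m\ge3$ of fingers can be selected in the same way by varying the gap and the injection rate together. Finally, for every sufficiently large $J$ we construct more than $\frac34\sqrt J$ distinct self-similar bubbles, some with overhanging fingers, and prove that they are linearly unstable.

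## I. Introduction

When air is driven into a viscous liquid confined between two plates, the front breaks up into fingers [2,3]. In a radial cell with constant gap and flux, the range of unstable wavenumbers widens as the bubble grows. The fingers therefore keep splitting and screening one another.

Time-dependent forcing can remove this drift. For a fixed gap and a flux proportional to $t^{-1/3}$, Li *et al.* [4] found in simulations that the interface approaches a symmetric self-similar shape that does not depend on its initial state. Xiao *et al.* [5] computed such shapes from a nonlinear eigenvalue problem. Related fingers in a wedge have been studied numerically and by formal asymptotics [6,7].

Zheng *et al.* [8] proposed instead to keep the flux constant and widen the gap as $t^{1/7}$, and also considered combinations of the two strategies. Vaquero-Stainer *et al.* [1] completed the linear theory for this lifting law and simulated the nonlinear evolution; Morrow *et al.* [9] reported related simulations. In Ref. [1], unimodal perturbations produced apparently stable self-similar fingers, whereas random superpositions of modes produced disordered fronts. The authors inferred that the self-similar states are unlikely to be observable unless only one mode is unstable. They also suggested that further, unstable, self-similar states may exist.

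To our knowledge, neither the existence nor the stability of a non-circular self-similar bubble with surface tension has been proved for any of these protocols. The closest theorem is due to Prokert and Vondenhoff [10], who obtained self-similar solutions by bifurcation for the suction of a three-dimensional viscous drop. Existence proofs are also available for self-similar flows with an unbounded interface [11] and for translating bubbles [12].

In this paper we establish existence and nonlinear stability, and we determine the fate of every small perturbation near onset. For the $t^{1/7}$ law two modes compete, and four fingers emerge from almost all small initial data (Theorem 1). Other lifting laws select any prescribed number of fingers (Theorem 2). At large $J$ there are many unstable self-similar states of finite slope (Theorem 3). We combine mode coupling, used for radial fingering by Miranda and Widom [13], with centre manifold reduction, used for unforced interfaces by Escher and Simonett [14]. The construction at large $J$ starts from the planar elastica solutions of Refs. [15,16]. No numerical computation is used.

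## II. Mathematical model

We use the depth-averaged model of Ref. [1] in the limit where the rim of the cell is infinitely distant. Asterisks mark dimensional fields and coordinates. In the liquid,

$$\boldsymbol u^*=-\frac{b^{*2}}{12\mu}\nabla p^*,\qquad \nabla\cdot\boldsymbol u^*=-\frac{\dot b^*}{b^*},\tag{1}$$

where $b^*(t^*)$ is the gap and $\mu$ the viscosity. The interface moves with the liquid. On it, $p^*=p_g^*-\gamma(\kappa^*+2/b^*)$, where $p_g^*$ is the uniform gas pressure, $\gamma$ the surface tension and $\kappa^*$ the in-plane curvature. The bubble has volume $V$, with $\dot V=Q>0$. The far field is radial, so that

$$\boldsymbol u^*=-\frac{\dot b^*}{2b^*}\boldsymbol x^*-\frac{Q}{2\pi b^*}\nabla\Phi ,$$

where $\Phi$ is harmonic and $\Phi+\log|\boldsymbol x^*|$ is bounded at infinity.

We set $\boldsymbol x^*=\bar R\boldsymbol y$ with $\bar R=(V/\pi b^*)^{1/2}$, so that the rescaled bubble has area $\pi$. We use $\tau=\frac12\log(V/V_0)$ as time. Since $\dot{\bar R}/\bar R+\dot b^*/2b^*=Q/2V=\dot\tau$, the normal speed $U_n$ and the potential on the interface satisfy

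$$U_n=-\boldsymbol y\cdot\boldsymbol n-\partial_n\Phi,\qquad \Phi=c(\tau)-\frac{\kappa}{J}-\frac\alpha2|\boldsymbol y|^2,\tag{2}$$

where

$$\alpha=\frac{d\log b^*}{d\log V},\qquad J=\frac{6\mu Q\bar R}{\pi\gamma b^{*3}} .$$

Both parameters are constant when

$$b^*\propto V^{\alpha},\qquad Q\propto V^{(7\alpha-1)/2}.\tag{3}$$

The problem is then autonomous, and its steady states are the self-similar bubbles. We take $0\le\alpha<1$ and write $\beta=1-\alpha$. The case $\alpha=1/7$ is constant flux with $b^*\propto t^{*1/7}$, and $J$ is then the parameter of Refs. [1,8]. The case $\alpha=0$ is that of Refs. [4,5].

We represent the liquid as the image of $|\zeta|>1$ under the conformal map

$$f=\zeta\sum_{k\ge0}a_k\zeta^{-k},\qquad a_0=\Big(1+\sum_{k\ge1}(k-1)|a_k|^2\Big)^{1/2},\tag{4}$$

where the value of $a_0$ fixes the area. Let $\Lambda e^{ik\theta}=|k|e^{ik\theta}$. The bounded harmonic extension of a function $\psi(\theta)$ to $|\zeta|>1$ has radial derivative $-\Lambda\psi$ on $\zeta=e^{i\theta}$. Equations (2) therefore become

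$$\operatorname{Re}\big[(f_\tau+f)\overline{\zeta f'}\big]=1-\Lambda\Big(\frac\kappa J+\frac\alpha2|f|^2\Big),\tag{5}$$

with

$$\kappa=\frac{\operatorname{Re}(1+\zeta f''/f')}{|f'|}=\frac{e^v(1+\Lambda v)}{a_0},\qquad v=-\log|f'/a_0| .\tag{6}$$

Let $\mathcal S\psi$ be the function holomorphic in $|\zeta|>1$, real at infinity, whose real part on the circle is $\psi$. If $H$ denotes the right-hand side of (5), then

$$f_\tau=-f+\zeta f'\,\mathcal S\big(H/|f'|^2\big).$$

The mean of (5) shows that the area obeys $d(\text{area})/d\tau=2(\pi-\text{area})$, so the constraint in (4) is preserved.

We measure the perturbation $a=(a_k)_{k\ge1}$ by $\|a\|=\sup_kk^5|a_k|$, in the space $\mathcal X$ of sequences with $k^5a_k\to0$. The space $\mathcal Y$ is defined in the same way with weight $k^2$. Small $\|a\|$ gives a simple interface of class $C^3$. Fourier series with such weights form Banach algebras, on which $\mathcal S$ is bounded. Hence (5) takes the form

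$$\dot a=La+N(a),\tag{7}$$

where dots now denote $\tau$-derivatives, $L$ is linear, and $N=O(\|a\|^2)$ is real-analytic from a ball in $\mathcal X$ to $\mathcal Y$. Equation (7) commutes with rotations, $a_k\mapsto e^{ik\psi}a_k$, and with reflection, $a_k\mapsto\bar a_k$.

## III. Axisymmetric solutions and linear stability analysis

The circle is $a=0$. Linearising (5) shows that $L$ is diagonal, with growth rates

$$\lambda_k=\beta k-2-\frac{k(k^2-1)}J .\tag{8}$$

These rates describe the amplitude relative to the radius, as in Ref. [4]. The absolute amplitude $\bar Ra_k$ grows at the rate $\lambda_k+\beta$. For $\alpha=1/7$ this recovers the instability criterion $J>7k(k^2-1)/(6k-8)$ of Ref. [1].

Modes with $\beta k\le2$ always decay. Any other mode grows when $J$ exceeds

$$J_k=\frac{k(k^2-1)}{\beta k-2}.$$

Cross-multiplication shows that $J_{k+1}-J_k$ has the sign of $\beta(2k+1)-6$. Thus $J_c=\min_kJ_k$ is attained at the integer nearest to $3/\beta$. For the $t^{1/7}$ law, $3/\beta=7/2$ and there is an exact tie:

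$$J_3=J_4=42<J_5=52.5<J_6<\cdots .\tag{9}$$

So there is no range of $J$ in which the shape is unstable to only one mode. At $J=42$, modes 2 to 5 all grow in absolute amplitude.

One estimate will control the damped modes throughout. These satisfy $\lambda_k\le-2\nu k^3$ for some $\nu>0$. If $w$ contains only such modes and $\dot w=Lw+\psi$, integrating mode by mode gives

$$e^{\eta\tau}\|w(\tau)\|\le\|w(0)\|+\nu^{-1}\sup_{0\le s\le\tau}e^{\eta s}\|\psi(s)\|_{\mathcal Y},\qquad 0\le\eta\le\nu .\tag{10}$$

The integration regains the three derivatives lost in $N$. The contraction principle then gives a unique solution of (7), continuous in $\mathcal X$, for as long as it remains small.

For $J<J_c$, all modes are damped. Taking $\psi=N(a)$ in (10) gives $\|a(\tau)\|\le2e^{-\nu\tau}\|a(0)\|$ for small data. The circular shape is therefore nonlinearly stable for all $J<J_c$.

## IV. Nonlinear analysis

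### A. Reduction to the neutral modes

Suppose that at $J=J_*$ finitely many modes $z$ are neutral and the remaining modes $w$ are damped. This may hold in $\mathcal X$ or in its subspace of $m$-fold symmetric shapes. Put $\delta=1-J_*/J$. Below, $C$ and $c$ denote positive constants.

We use the centre manifold theorem with parameters and symmetry [17, Ch. 2]. It applies to an equation of the form (7), with $N$ smooth from $\mathcal X$ to $\mathcal Y$, under two hypotheses.

1. The spectrum of $L$ on the imaginary axis consists of finitely many eigenvalues of finite multiplicity, and the rest is bounded away from that axis.
2. On the complementary subspace and for small $\eta\ge0$, the equation $\dot w=Lw+\psi$ is uniquely and boundedly solvable, from $\mathcal Y$-valued to $\mathcal X$-valued continuous functions on $\mathbb R$ that grow at most like $e^{\eta|\tau|}$.

The theorem provides a locally invariant graph $w=h(z,\delta)$, of any prescribed finite smoothness. The graph contains all solutions that remain small for all $\tau\in\mathbb R$, and it respects isometric symmetries.

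Here the first hypothesis follows from (8). The second follows, as in (10), from $w_k=\int_{-\infty}^\tau e^{\lambda_k(\tau-s)}\psi_k(s)\,ds$. Rotational symmetry gives $h=O(|z|^2)$. We write the flow on the graph as $\dot z=G(z,\delta)$.

To treat arbitrary perturbations, we need to know which reduced orbit a solution follows. We prove the required form of the standard asymptotic-phase property.

**Lemma.** *Suppose that, near the origin,*

$$\operatorname{Re}(\bar z\cdot G)\le|z|^2\,(C|\delta|-c|z|^2).\tag{11}$$

*For every small $r>0$ there are $\rho,\delta_0>0$ with the following properties for $|\delta|\le\delta_0$. Each solution with $\|a(0)\|<\rho$ exists for all $\tau\ge0$. There is a reduced solution $\tilde z$, with $|\tilde z|<r$, such that*

$$\|a(\tau)-(\tilde z,h(\tilde z))(\tau)\|\le Ce^{-\nu\tau}\|w(0)-h(z(0))\|.\tag{12}$$

*The map $\Pi:a(0)\mapsto\tilde z(0)$ satisfies, for any two such initial data $a$ and $a'$,*

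$$|\Pi(a)-\Pi(a')-(z-z')|\le Cr\|a-a'\|,\tag{13}$$

*with $C$ independent of $r$.*

*Proof.* With $\omega=w-h(z)$, equation (7) becomes

$$\dot z=G(z)+\mathcal E_1(z,\omega),\qquad\dot\omega=L\omega+\mathcal E_2(z,\omega).$$

Invariance of the graph gives $\mathcal E(z,0)=0$, and $D_\omega\mathcal E(0,0)=0$ because $N$ is quadratic. For $|z|,\|\omega\|\le r$ it follows that $\|\mathcal E\|_{\mathcal Y}\le Cr\|\omega\|$ and

$$\|\mathcal E(z,\omega)-\mathcal E(z',\omega')\|_{\mathcal Y}\le Cr\|\omega-\omega'\|+C\|\omega\|\,|z-z'| .\tag{14}$$

While the solution stays in this region, (10) and (11) give

$$\|\omega(\tau)\|\le2e^{-\nu\tau}\|\omega(0)\|,\qquad|z(\tau)|\le\max\{|z(0)|,C|\delta|^{1/2}\}+Cr\|\omega(0)\| .$$

For small $\rho$ and $\delta_0\le r$, both quantities remain below $r/2$. The solution is therefore global.

Cut $G$ off smoothly outside $|z|\le r$. The resulting field has Lipschitz constant $O(r)$, so the first two derivatives of its flow $\varphi_s$ are bounded by $Ce^{\nu|s|/4}$. Since $\frac d{ds}\varphi_{-s}(z(s))=D\varphi_{-s}\,\mathcal E_1$, the limit

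$$\tilde z(\tau)=\lim_{s\to\infty}\varphi_{\tau-s}(z(s))=z(\tau)+\int_0^\infty D\varphi_{-s}(z(\tau+s))\,\mathcal E_1(\tau+s)\,ds\tag{15}$$

exists. It is an orbit of $\varphi$, stays in $|z|<r$, and satisfies (12).

For two solutions let $d=\|a(0)-a'(0)\|$, and on any finite time interval put

$$M=\sup e^{-\nu\tau/4}|z-z'|+\sup e^{3\nu\tau/4}\|\omega-\omega'\| .$$

The right-hand side of (14) is at most $CrMe^{-3\nu\tau/4}$. Integrating the $z$-equation and applying (10) to the $\omega$-equation gives $M\le Cd+CrM$, so $M\le Cd$. At $\tau=0$, the integrands of (15) for the two solutions then differ by at most $Crd\,e^{-\nu s/2}$. This proves (13). ∎

It remains to compute $G$ to cubic order at $\delta=0$. By reflection symmetry its Taylor coefficients are real, and real $a_k$ suffice to find those that we need. The $\cos k\theta$ component of (5) is

$$\big[\operatorname{Re}(f_\tau\overline{\zeta f'})\big]_k=F_k:=\sum_{j\ge0}(\beta k-2+2j)\,a_ja_{j+k}-\frac kJ\kappa_k .\tag{16}$$

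The cosine coefficients $\kappa_k$ follow from (6):

$$v=-\operatorname{Re}\log\Big(1-\sum_{k\ge2}\frac{(k-1)a_k}{a_0}\zeta^{-k}\Big)=\sum_{k\ge2} v_k\cos k\theta,$$

$$a_0\kappa=1+\sum_{p\ge1}\frac1{p!}\sum_{k_1,\dots,k_p}(1+k_1+\dots+k_p)\prod_{i=1}^pv_{k_i}\cos k_i\theta .\tag{17}$$

In the cases below, symmetry excludes quadratic terms from $G$. Hence $\dot z=O(|z|^3)$, while $\dot w$ and $\dot a_0$ are $O(|z|^4)$. The left-hand side of (16) is thus $\dot a_k+O(|z|^4)$. We obtain the quadratic part of $h$ by setting $F_k=0$ for the damped modes. The cubic part of $G$ is then that of $F_k$ for the neutral modes.

### B. Unimodal perturbations and self-similar fingering

Consider $m$-fold symmetric shapes near $J_*=J_m$, and assume that modes $2m,3m,\dots$ are damped. Put $A=a_m$ and $g=\beta m-2=m(m^2-1)/J_m$. To the required order,

$$a_0=1+\tfrac12(m-1)A^2,\qquad v_m=\frac{(m-1)A}{a_0},\qquad v_{2m}=(2m-1)a_{2m}+\tfrac12(m-1)^2A^2 .$$

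Equation (17) gives

$$\kappa_{2m}=(2m+1)\big(v_{2m}+\tfrac14v_m^2\big),\qquad a_0\kappa_m=(m+1)v_m+(3m+1)\big(\tfrac12v_mv_{2m}+\tfrac18v_m^3\big).$$

The condition $F_{2m}=(2g+2)a_{2m}-2m\kappa_{2m}/J_m=0$ yields

$$a_{2m}=-\frac{3g(2m+1)(m-1)^2}{4D}A^2,\qquad D=3gm^2-m^2+1 .$$

Here $D>0$, because $\lambda_{2m}=-2D/(m^2-1)$. Next,

$$\begin{aligned}F_m&=ga_0A+(g+2m)Aa_{2m}-\frac{m\kappa_m}{J_m}\\&=-\frac{3g(m-1)(3m^2-6m-5)}{8(m+1)}A^3+\frac{4m(m+1)-3g(2m+1)(m-1)}{2(m+1)}Aa_{2m}.\end{aligned}$$

Substituting for $a_{2m}$ gives $F_m=-\ell_mA^3$, where

$$\ell_m=\frac{3g(m^2-1)\,\big[5(m^2-1)-3g(m^2+1)\big]}{8\,(3gm^2-m^2+1)} .\tag{18}$$

By rotation and reflection symmetry, the exact reduced equation for complex $A$ is

$$\dot A=A\,G_m(|A|),\qquad G_m(x)=g\delta-\ell_mx^2+O(x^4+|\delta|x^2),\tag{19}$$

with $G_m$ real and even. If $\ell_m\ne0$, then $G_m$ is strictly monotone for small $x>0$. For small $\delta$ with $\delta/\ell_m>0$ it has one small positive zero, which is simple and satisfies

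$$|A|^2=g\delta/\ell_m+O(\delta^2).\tag{20}$$

This zero is an exact self-similar solution, unique up to rotation, which we call $\Gamma_m$. It has exactly $m$ fingers, since $|f|=1+A\cos m\theta+O(A^2)$ in $C^2$ for real $A$. If $\ell_m<0$, it repels nearby orbits of (19) and is unstable. If $\ell_m>0$, the Lemma shows that it is stable to $m$-fold symmetric perturbations. By (18),

$$\ell_m>0\quad\Longleftrightarrow\quad g<\frac{5(m^2-1)}{3(m^2+1)} .\tag{21}$$

For $\alpha=1/7$, the assumption on the harmonics holds for every $m\ge3$ by (9), so every $\Gamma_m$ exists. We find

$$\ell_3=\frac{480}{91},\qquad\ell_4=\frac9{28}.$$

For $m\ge5$ we have $g\ge16/7$, so these branches bifurcate towards $J<J_m$ and are unstable at small amplitude. For $\alpha=0$, (21) holds only for $m=3$. This accounts for the opposite directions of the three-fold and higher branches computed in Ref. [5].

### C. Non-unimodal perturbations and pattern selection

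We now remove the symmetry restriction and take $\alpha=1/7$, $J_*=42$. The neutral modes are $A=a_3$ and $B=a_4$. At cubic order, symmetry permits only the terms $A|A|^2$ and $A|B|^2$ in $\dot A$, and $B|B|^2$ and $B|A|^2$ in $\dot B$. The self-interactions are given by (18).

The cross terms involve modes 1 and 7. To the required order,

$$a_0^2=1+2A^2+3B^2,\quad v_3=\frac{2A}{a_0},\quad v_4=\frac{3B}{a_0},\quad v_7=6a_7+6AB .$$

From (17), $\kappa_1=24AB$ and $\kappa_7=8v_7+24AB$. Hence

$$F_1=-\tfrac87a_1+\tfrac{30}7AB,\qquad F_7=-4a_7-12AB,$$

so that $a_1=\frac{15}4AB$, $a_7=-3AB$ and $v_7=-12AB$.

Omitting the terms in $A^3$ and $B^3$, equation (17) gives

$$\begin{aligned}\kappa_3&=8A/a_0^2+6v_4v_7+3v_3v_4^2=8A-186AB^2,\\ \kappa_4&=15B/a_0^2+\tfrac{11}2v_3v_7+\tfrac{11}4v_4v_3^2=15B-129A^2B .\end{aligned}$$

With the same omission, (16) gives

$$\begin{aligned}F_3&=\tfrac47a_0A+\tfrac{18}7a_1B+\tfrac{60}7Ba_7-\tfrac1{14}\kappa_3=-\tfrac{27}{14}AB^2,\\F_4&=\tfrac{10}7a_0B+\tfrac{52}7Aa_7-\tfrac2{21}\kappa_4=-\tfrac{60}7A^2B .\end{aligned}$$

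The sets $A=0$ and $B=0$ consist of the four-fold and the three-fold symmetric states, so both are exactly invariant. The Taylor remainder in $\dot A$ therefore vanishes with $A$, and that in $\dot B$ vanishes with $B$. The reduced system is

$$\begin{aligned}\dot A&=A\Big[\tfrac47\delta-\tfrac{480}{91}|A|^2-\tfrac{27}{14}|B|^2+O(|z|^3+|\delta||z|^2)\Big],\\\dot B&=B\Big[\tfrac{10}7\delta-\tfrac{60}7|A|^2-\tfrac9{28}|B|^2+O(|z|^3+|\delta||z|^2)\Big].\end{aligned}\tag{22}$$

This system decides the competition between the two modes.

**Theorem 1.** *Let the flux be constant and $b^*\propto t^{*1/7}$. There are $\rho,\delta_0>0$ such that the following hold for $0<\delta=1-42/J<\delta_0$.*

1. *There are self-similar bubbles $\Gamma_3$ and $\Gamma_4$, with $|a_3|^2=\frac{13}{120}\delta+O(\delta^2)$ and $|a_4|^2=\frac{40}9\delta+O(\delta^2)$ respectively.*
2. *Every solution with $\|a(0)\|<\rho$ exists for all time. It converges in $\mathcal X$ to the circle or to a fixed rotation of $\Gamma_3$ or $\Gamma_4$.*
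3. *The limit is a rotation of $\Gamma_4$, approached exponentially in $\tau$, unless $a(0)$ lies in a relatively closed set $\Sigma$. On $\Sigma$, the complex coefficient $a_4$ is a Lipschitz function of the other coefficients.*
4. *$\Gamma_4$ is nonlinearly stable. $\Gamma_3$ is unstable, although it is stable to three-fold symmetric perturbations.*

*Proof.* Part 1 is (20). All four cubic coefficients in (22) are negative, so (11) holds. By the Lemma it suffices to study the reduced orbit that starts at $\Pi(a(0))$.

If $A$ or $B$ vanishes initially, (22) reduces to (19). The orbit is then zero, or tends to a rotation of $\Gamma_4$ or $\Gamma_3$ respectively. Otherwise neither amplitude ever vanishes, and for small $r$ and $\delta_0$,

$$\frac d{d\tau}\log\frac{|B|}{|A|^2}=\frac27\delta+\frac{180}{91}|A|^2+\frac{99}{28}|B|^2+O(|z|^3+\delta|z|^2)\ \ge\ \frac27\delta .\tag{23}$$

Since $|B|<r$, this gives

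$$|A(\tau)|^2\le\frac{r|A(0)|^2}{|B(0)|}\,e^{-2\delta\tau/7}.\tag{24}$$

The second component of $G$ is smooth and vanishes at $B=0$, so $\dot B/B=G_4(|B|)+O(|A|)$. Let $B_*$ be the positive zero of $G_4$, and put $x=\log(|B|/B_*)$. The term $G_4$ has the sign of $-x$, and $|A|$ is integrable by (24). Hence $x$ is bounded. Because the zero is simple, $|x|$ then satisfies

$$\frac{d|x|}{d\tau}\le-c|x|+C|A|$$

along the orbit, and decays exponentially. Since $G_4$ is real, $\frac d{d\tau}\arg B=O(|A|)$, so the phase also converges exponentially. This proves part 2.

The limit is thus a rotation of $\Gamma_4$ except on the set $\Sigma$ where the $B$-component of $\Pi$ vanishes. This set is relatively closed. By (13), any two of its points satisfy

$$|a_4-a_4'|\le Cr\|a-a'\| .\tag{25}$$

For small $r$, the contribution of $a_4-a_4'$ to the right-hand side can be absorbed on the left. This proves part 3.

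For data near $\Gamma_4$, the error in (12) and the integral of $|A|$ are small. The solution therefore stays near $\Gamma_4$. Arbitrarily close to $\Gamma_3$ there are data with $B\ne0$, and these converge to $\Gamma_4$. The stability of $\Gamma_3$ within its symmetry class was shown in Sec. IV B. ∎

Theorem 1 applies to random perturbations of the type used in Ref. [1]. Let the initial radius be

$$R(\theta)\propto1+\sum_k\operatorname{Re}(c_ke^{-ik\theta}),$$

with finitely many small $c_k$. The function $\Theta=\log(f/\zeta)$ solves $\Theta=\mathcal S[\log R(\theta+\operatorname{Im}\Theta)]$. By the implicit function theorem, $a$ depends smoothly on the $c_k$ and agrees with them to first order. Inequality (25) then shows that, once the other coefficients are fixed, at most one value of $c_4$ leads to $\Sigma$. So if the $c_k$ are small and independent, and $c_4$ has a continuous distribution, four self-similar fingers emerge with probability one.

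The number four is specific to the lifting law. Varying $\alpha$ in (3) gives every larger number, and also three.

**Theorem 2.** *Let $m\ge3$, $\alpha\ge0$ and*

$$\frac{2m-7}{2m-1}<\alpha<\frac{2m-5}{2m+1};\tag{26}$$

*for example, $\alpha=1-3/m$. There are $\rho,\delta_0>0$ such that, for $0<1-J_m/J<\delta_0$, the bubble $\Gamma_m$ exists and is nonlinearly stable. Every solution with $\|a(0)\|<\rho$ converges to a rotation of $\Gamma_m$, except for data in a relatively closed set on which $a_m$ is a Lipschitz function of the other coefficients. The exceptional solutions converge to the circle.*

*Proof.* Condition (26) says that $|3/\beta-m|<1/2$. By Sec. III, mode $m$ is then the only neutral mode at $J_m$, and all others are damped. Rotational symmetry makes $h(A)$ $m$-fold symmetric, so the reduced equation in the full space is (19).

For $m=3$ we have $g\le1<4/3$. For $m\ge4$,

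$$g<\frac{2m+2}{2m-1}\le\frac{10}7<\frac{25}{17}\le\frac{5(m^2-1)}{3(m^2+1)} .$$

Thus $\ell_m>0$ by (21). Every small nonzero orbit of (19) converges to the amplitude (20) with constant phase. The Lemma now gives the conclusions as in Theorem 1, with exceptional set $\{\Pi=0\}$. ∎

### D. Unstable self-similar fingers at large $J$

We now leave the neighbourhood of onset. Fix $\alpha$, and put $\epsilon=1/m$ and $T=m^2/(\beta J)$. We seek $m$-fold symmetric shapes in the form

$$f=e^{\epsilon Z},\qquad Z=X+iY=\log\xi+W(\xi),\qquad\xi=\zeta^m=e^{i\phi}.$$

The operators $\Lambda$ and $\mathcal S$ now act in the variable $\phi$. The unknown is an even $2\pi$-periodic function $X$, with $W=\mathcal SX$ and $Y_\phi=1-\Lambda X$. If $\mathcal K$ is the curvature of the curve $Z$, then

$$\kappa=e^{-\epsilon X}\big(m\mathcal K+Y_\phi/|Z_\phi|\big).$$

With $\Xi=(e^{2\epsilon X}-1)/2\epsilon$, equation (5) becomes

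$$\epsilon e^{2\epsilon X}(X_\tau Y_\phi-Y_\tau X_\phi)=\Lambda\Big[X-\alpha\Xi-\beta Te^{-\epsilon X}\Big(\mathcal K+\frac{\epsilon Y_\phi}{|Z_\phi|}\Big)\Big]-2\epsilon\,\Xi Y_\phi .\tag{27}$$

A state is steady when the mean-free part of the right-hand side vanishes and $\int\Xi\,dY=0$. These conditions define a map from even functions in the Sobolev space $H^4$ to pairs consisting of an even mean-free $H^1$ function and a number. The map is smooth in $(X,\epsilon,T)$ wherever $Z_\phi\ne0$, including at $\epsilon=0$. There the conditions read

$$\Lambda(T\mathcal K-X)=0,\qquad\int X\,dY=0 .\tag{28}$$

The elasticae $T\mathcal K=X$ are known steady states of planar Hele-Shaw and Muskat flows [15,16]. In terms of arclength $s=\sqrt T\,x$ and Jacobi functions of modulus $q$, they are

$$X=2q\sqrt T\operatorname{cn}x,\qquad Y_s=1-2q^2\operatorname{sn}^2x .\tag{29}$$

The integral in (28) vanishes, because $X$ changes sign over half a period while $Y_s$ does not. The period in $Y$ equals $2\pi$ when

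$$\sqrt T=\frac{\pi}{2\,[2\mathrm E(q)-\mathrm K(q)]},$$

where $\mathrm K$ and $\mathrm E$ are the complete elliptic integrals. This expression increases from 1 at $q=0$. By Legendre's relation, its value at $q^2=\frac12$ is $\chi_0=\mathrm K(1/\sqrt2)=1.854\ldots$.

For $q^2\le\frac12$ the function $Y$ is strictly increasing, so the curve is simple. Simplicity is an open condition, so it persists up to some $\sqrt T=\chi>\chi_0$. For $\sqrt T>\chi_0$, $Y_s$ changes sign and the curve overhangs. In this whole range $e^Z$ is an analytic Jordan curve. Its exterior Riemann map $\xi e^{W}$ supplies a solution of (28), with $1+\xi W'\ne0$ in $|\xi|\ge1$.

**Theorem 3.** *Fix $0\le\alpha<1$ and a small $\eta>0$. For all sufficiently large $J$, and every integer $m$ with*

$$1+\eta\le\frac m{\sqrt{\beta J}}\le\chi,$$

*there is a self-similar bubble with a simple, $m$-fold symmetric interface and exactly $m$ fingers. It is linearly unstable, with a growth rate in $\tau$ of order $m$. If $m/\sqrt{\beta J}\ge\chi_0+\eta$, its interface is not a graph over the polar angle. In particular, for the $t^{1/7}$ law and large $J$ there are more than $\frac34\sqrt J$ distinct such bubbles.*

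*Proof.* We first show that (29) is a nondegenerate solution of (28). A variation $\hat W$ displaces the curve normally by

$$n=|Z_\phi|\operatorname{Re}\big[\hat W/(1+\xi W')\big].$$

This correspondence is an isomorphism, with inverse $\hat W=(1+\xi W')\,\mathcal S(n/|Z_\phi|)$. The linearisation of (28) is $n\mapsto(\Lambda\mathcal Ln,\int n\,ds)$, where

$$\mathcal L=-T(\partial_s^2+\mathcal K^2)-Y_s=-\partial_x^2+6q^2\operatorname{sn}^2x-1-4q^2$$

is a Lamé operator. Direct differentiation gives

$$\mathcal L(\operatorname{sn}\operatorname{dn})=0,\qquad\mathcal L(\operatorname{cn}\operatorname{dn})=-3q^2\operatorname{cn}\operatorname{dn},\qquad\mathcal LY_s=-1 .\tag{30}$$

By Sturm's oscillation theorem for periodic problems, the eigenfunctions with exactly two zeros per period belong to the second and third eigenvalues, counted with multiplicity, and the fourth eigenvalue is strictly larger [18]. The first two functions in (30) each have two zeros. So the second and third eigenvalues are $-3q^2$ and $0$, and zero is simple. Its eigenfunction is odd, so $\mathcal L$ is invertible on even functions.

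Consequently $\Lambda\mathcal L$ maps the even functions onto the even mean-free functions, and its kernel is spanned by $Y_s$. Since $\int Y_s\,ds=2\pi\ne0$, the linearisation of (28) is an isomorphism. The implicit function theorem gives steady solutions of (27) for small $\epsilon$ and nearby $T$.

These solutions are $C^2$-close to (29). They are therefore simple and have one maximum of $X$ per period, and they inherit any overhang. When $\epsilon=1/m$, the curve $e^{\epsilon Z}$ closes after $m$ periods into a Jordan curve. The map $f$ is then univalent by the argument principle.

For the instability, consider even perturbations proportional to $e^{m\sigma\tau}$. The eigenvalue problem from (27) depends continuously on $\epsilon$, and at $\epsilon=0$ it is

$$\sigma u=-\beta\Lambda\mathcal Ln,\qquad u=|Z_\phi|\,n .\tag{31}$$

Minimise $\int n\mathcal Ln\,ds$ over even $n$ subject to $\int u\,d\phi=0$ and $\int u\Lambda^{-1}u\,d\phi=1$. Interpolation of $L^2$ between $H^{-1/2}$ and $H^1$ shows that minimising sequences are bounded in $H^1$, so the minimum $E_0$ is attained. It is negative, because $\operatorname{cn}\operatorname{dn}$ is even, has zero mean in $s$, and satisfies (30). The Euler–Lagrange equation is $\mathcal Ln=E_0\Lambda^{-1}u+\text{const}$. This is (31) with $\sigma=-\beta E_0>0$.

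Pairing (31) with $\Lambda^{-1}\bar u$ shows that every nonzero eigenvalue is real. The problem is Fredholm of index zero from $H^4$ to $H^1$, so it has compact resolvent. The positive eigenvalue is thus isolated and of finite multiplicity. By continuity of its spectral projection, a nearby eigenvalue persists for small $\epsilon$. Its eigenfunction preserves the area, since perturbations of the area decay as $e^{-2\tau}$.

A finite cover of the interval $1+\eta\le\sqrt T\le\chi$ makes these conclusions uniform in $T$. For $\beta=6/7$ and $\eta=0.01$, the admissible values of $m$ fill an interval longer than $0.78\sqrt J$. ∎

## V. Summary and discussion

We have proved that non-circular self-similar bubbles exist in a radial Hele-Shaw cell with a time-varying gap, and that they can attract perturbations with no symmetry. For the $t^{1/7}$ law the circular shape is nonlinearly stable for $J<42$. Just above this value two shape modes grow, and inequality (23) shows that mode four suppresses mode three. Neither unimodal initial data nor a single unstable mode is needed for self-similar growth. The three-fingered state does behave as described in Ref. [1]: it develops from a small unimodal perturbation, but a generic mixture of modes does not produce it.

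The closed form (18) shows that the first bifurcation is supercritical throughout the windows (26). The selected number of fingers is then the integer nearest to $3/(1-\alpha)$. Near onset, this puts the control strategy of Refs. [8,9] on a rigorous nonlinear footing. For $\alpha<3/7$ the protocols (3) are power laws in time, which covers three, four and five fingers. Six or more fingers require a flux that diverges in finite time, so an experiment could follow such a protocol only over a finite range of volumes.

Theorem 3 confirms that there are unstable self-similar states, as anticipated in Ref. [1], and shows that their number grows without bound with $J$. Their wavenumbers lie beyond the unstable band of the circle. They are continuations of elasticae, and so differ from the multiple-tip fingers suggested there.

These results have limits. Theorems 1 and 2 concern small perturbations near onset in an unbounded cell, and we have not estimated $\rho$ or $\delta_0$. For the $t^{1/7}$ law the convergence is algebraic in physical time, with an exponent that vanishes as $J\to42$. A bubble in a finite cell may therefore reach the rim before it settles. The theorems are thus compatible with the disordered fronts computed in Ref. [1], but show that disorder is not the inevitable long-time outcome of random perturbations. A proof of existence and stability for the large-amplitude fingers computed there at $J$ of several hundred remains open.

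## References

[1] C. Vaquero-Stainer, M. Heil, A. Juel and D. Pihler-Puzović, Phys. Rev. Fluids **4**, 064002 (2019); arXiv:1903.00903.

[2] P. G. Saffman and G. I. Taylor, Proc. R. Soc. Lond. A **245**, 312 (1958).

[3] L. Paterson, J. Fluid Mech. **113**, 513 (1981).

[4] S. Li, J. S. Lowengrub, J. Fontana and P. Palffy-Muhoray, Phys. Rev. Lett. **102**, 174501 (2009).

[5] W. Xiao, L. Feng, K. Liu and M. Zhao, *An eigenvalue problem for self-similar patterns in Hele-Shaw flows*, arXiv:2401.02108.

[6] M. Ben Amar, V. Hakim, M. Mashaal and Y. Couder, Phys. Fluids A **3**, 1687 (1991).

[7] C. Andersen, C. J. Lustri, S. W. McCue and P. H. Trinh, *On the selection of Saffman-Taylor viscous fingers for divergent flow in a wedge*, arXiv:2403.08671.

[8] Z. Zheng, H. Kim and H. A. Stone, Phys. Rev. Lett. **115**, 174501 (2015).

[9] L. C. Morrow, T. J. Moroney and S. W. McCue, J. Fluid Mech. **877**, 1063 (2019); arXiv:1901.00288.

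[10] G. Prokert and E. Vondenhoff, Z. Anal. Anwend. **28**, 183 (2009).

[11] S. Agrawal and N. Patel, *Self-similar solutions to the Hele-Shaw problem with surface tension*, arXiv:2507.19443.

[12] V. Baroncini, C. García and E. García-Juárez, *Nontrivial Muskat traveling bubbles*, arXiv:2612.22766.

[13] J. A. Miranda and M. Widom, Physica D **120**, 315 (1998).

[14] J. Escher and G. Simonett, J. Differential Equations **143**, 267 (1998).

[15] E. Álvarez-Lacalle, J. Ortín and J. Casademunt, Phys. Rev. Lett. **92**, 054501 (2004); arXiv:nlin/0304041.

[16] M. Ehrnström, J. Escher and B.-V. Matioc, *Steady-state fingering patterns for a periodic Muskat problem*, arXiv:1303.6724.

[17] M. Haragus and G. Iooss, *Local Bifurcations, Center Manifolds, and Normal Forms in Infinite-Dimensional Dynamical Systems* (Springer, London, 2011).

[18] E. A. Coddington and N. Levinson, *Theory of Ordinary Differential Equations* (McGraw-Hill, New York, 1955), Ch. 8.
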